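# One equation suffices: aggregating integer programs without a variable for each inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

The equations of a bounded integer program can be merged into a single knapsack equation. The classical methods for this need a slack variable for every inequality, so they do not keep the dimension small. We show that this cost can be avoided.

- Every integer program with $n$ variables and any number of inequalities can be transformed in polynomial time into an equivalent knapsack equation with $O(n^4\log n)$ variables. For 0/1 programs, $O(n)$ variables suffice.
- Every Boolean formula with $n$ variables, of any size and depth, can be transformed in polynomial time into an equivalent knapsack equation with $O(n)$ variables.

Thus integer programming parameterized by the number of variables is equivalent, under polynomial-parameter transformations, to Unbounded Subset Sum parameterized by the number of item types. Both problems are hard for every level of the WK-hierarchy of Turing kernelization. Neither has an algorithm that is subexponential in the parameter, unless $\mathrm{FPT}=\mathrm{W[SAT]}$.

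The main tool is a lattice that encodes an arbitrarily long ordered product of matrices. Its dimension depends only on the size of the matrices.

## 1 Introduction

The number of variables is the most studied measure of the difficulty of an integer program. Given $A\in\mathbb Z^{m\times n}$ and $b\in\mathbb Z^m$, **ILP Feasibility** asks whether $Ax\le b$ has a solution $x\in\mathbb Z^n$. Lenstra [19] solved this problem in time $f(n)L^{O(1)}$, where $L$ is the input length. The function $f$ was improved to $n^{O(n)}$ by Kannan [16], to $(\log n)^{O(n)}$ with randomization by Reis and Rothvoss [24], and to $2^{O(n)}$ in a recent preprint [29].

The simplest special case is a *knapsack equation*
$$a_1y_1+\dots+a_qy_q=\beta,$$
where $a_1,\dots,a_q,\beta$ are positive integers written in binary and the unknowns are nonnegative integers. Deciding its solvability is the **Unbounded Subset Sum** problem. Geometrically, it asks for a lattice point in a simplex, whereas a general program may have exponentially many facets in terms of its dimension. This paper answers the following question.

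> Can every integer program with $n$ variables be reduced in polynomial time to one with $n^{O(1)}$ variables and $n^{O(1)}$ constraints, or even to a knapsack equation with $n^{O(1)}$ variables?

**Aggregation.** Merging *equations* goes back to Mathews [20]; see [10, 13, 15] for later work. To apply these methods to inequalities, one first adds $m$ slack variables. Kratsch [17] points out that this step is an obstacle to preprocessing when the parameter is $n$.

Merging inequalities without new variables was studied by Chvátal and Hammer [5]. It cannot work in general, since Jeroslow [14] showed that some subsets of $\{0,1\}^n$ need $2^{n-1}$ inequalities. One can remove the dependence on $m$ by solving the program whenever $m$ is exponentially large, but this gives only an exponential bound. To our knowledge, no subexponential bound was known.

**Kernels and running times.** The question belongs naturally to kernelization. Etscheid et al. [8] divide the kernelization of a weighted problem into two tasks: reducing the number of objects and shortening the numbers. For Subset Sum with $q$ items, they accomplish the second task using a theorem of Frank and Tardos [9]. They note that their kernel for few item sizes does not extend to multiplicities given in binary.

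The closest earlier result to ours is due to Kratsch [18]. He proved that ILP Feasibility has no kernel of size polynomial in $n+m$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, so the second task is impossible for integer programs. Our question concerns the first task.

Hermelin et al. [12] classify problems without polynomial kernels by a hierarchy
$$\mathrm{WK}[1]\subseteq\mathrm{MK}[2]\subseteq\mathrm{WK}[2]\subseteq\mathrm{MK}[3]\subseteq\cdots.$$
Włodarczyk [27] showed that ILP Feasibility is WK[1]-complete when the parameter is $m$ plus the bit length of the largest matrix entry. With parameter $n$ it is MK[2]-hard, because every clause of a CNF formula is an inequality. We know of no stronger hardness result for this parameter.

The same encoding of clauses gives conditional $2^{\Omega(n)}$ lower bounds, but it uses many constraints. Circuits can be encoded too, if many continuous variables are allowed [29]. For a single equation, the standard exponential lower bound starts from sparse 3-SAT and assumes the Exponential Time Hypothesis. A refutation of that hypothesis has been announced [23], and such bounds are now being rebuilt on other assumptions [21]. None of our theorems depends on [23] or [29].

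**Our results.** We answer the question affirmatively. A knapsack equation *represents* a set $S\subseteq\mathbb Z^n$ if $S$ is obtained by projecting its solutions to the first $n$ coordinates and translating by a specified integer vector. Throughout, we assume $m\ge2$.

**Theorem A.** *Given $A\in\mathbb Z^{m\times n}$ and $b\in\mathbb Z^m$, each of the following can be computed in deterministic polynomial time:*

1. *a knapsack equation with $O(n^4\log n)$ variables that is solvable if and only if $Ax\le b$ has an integer solution;*
2. *if $P=\{x\in\mathbb R^n:Ax\le b\}$ is bounded, a knapsack equation with $O(n^3\log m)$ variables that represents $P\cap\mathbb Z^n$;*
3. *a knapsack equation with $O(n)$ variables that represents $\{x\in\{0,1\}^n:Ax\le b\}$.*

The bit length of the new coefficients is polynomial in $L$. By [18], it cannot be made polynomial in $n$ unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$. The numbers are far too long for practical use, and the theorem is a statement about complexity.

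The third part extends to conditions that are not conjunctions of inequalities.

**Theorem B.** *Given a Boolean formula over $\{\wedge,\vee,\neg\}$ with $n$ variables, one can compute in deterministic polynomial time a knapsack equation with $O(n)$ variables that represents its set of satisfying assignments.*

The usual encoding introduces a variable for every gate. In Theorem B, the number of variables depends on neither the size nor the depth of the formula. This has the following consequences.

**Theorem C.** *ILP Feasibility and Unbounded Subset Sum, each parameterized by its number $q$ of variables, are equivalent under polynomial-parameter transformations. Moreover:*

1. *both are hard for $\mathrm{WK}[t]$ and $\mathrm{MK}[t]$, for every $t\ge1$;*
2. *unless $\mathrm{FPT}=\mathrm{W[SAT]}$, neither can be solved in time $2^{q/g(q)}L^{O(1)}$ for a computable, nondecreasing, unbounded function $g$.*

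A polynomial Turing kernel for Unbounded Subset Sum would therefore give one for every problem in the hierarchy. If the problem belongs to some level, then the hierarchy collapses to that level.

The second part matches the $2^{O(q)}$ bound of [29] up to the constant in the exponent, already for one equation. Its hypothesis holds as soon as any one class W[$t$] differs from FPT. Both parts also apply to Unbounded Knapsack and to Subset Sum with binary multiplicities, since these contain Unbounded Subset Sum with the same number of item types.

**Our techniques.** Kratsch [18] stores a table in the digits of a coefficient and reads one entry with logarithmically many variables. We cannot afford to read the constraints one at a time, so we use long numbers to perform a whole computation at once.

Following Barrington [2] and Ben-Or and Cleve [4], we write the computation as a long product of simple matrices. Each factor receives its own modulus, chosen as in Gödel's coding of sequences [11], and imposes a congruence on one common vector of unknowns. The Chinese remainder theorem merges all these conditions into one vector congruence.

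The difficulty is that congruences have no order, while matrix products do. We recover the order from the relative sizes of the moduli. Solutions are sought as sums of partial fractions, an ansatz familiar from the dressing method for soliton equations [28]. Their numerators satisfy a linear system which, modulo an auxiliary number, is exactly the recurrence of the ordered product.

For general integer programs we also use Csanky's determinant algorithm [6]. We combine it with the method of Beigel, Reingold and Spielman [3] for testing several signs at once, which builds on Newman's rational approximation [22].

## 2 Outline

This section defines the intermediate objects and states the technical results. All constructions first produce an integer program with few constraints. Turning that program into one equation is a routine last step.

### 2.1 Systems of small order

A *system* is a list of linear inequalities with integer coefficients over integer variables. We require that the list contains an explicit lower and upper bound for each variable. An equation counts as two inequalities.

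The *order* of a system is its number of inequalities, so the order also bounds the number of variables. The system *expresses* a set $S$ if $S$ is the projection of its solution set to some designated variables. We write $\|\cdot\|$ for the largest absolute value of an entry of a vector or matrix.

Two operations cost only constant order (Observation 3.3): multiplying a variable by a 0/1 variable, and imposing a linear congruence.

As an illustration, these operations already handle CNF formulas. Give every clause its own prime. Let $a_i^\epsilon$ be the product of the primes of the clauses satisfied by setting $w_i=\epsilon$. Impose
$$z_0=1,\qquad z_i=a_i^0z_{i-1}+(a_i^1-a_i^0)\,w_iz_{i-1}\quad(1\le i\le n),$$
and require $z_n$ to be divisible by the product of all the primes. This is a system of order $O(n)$, and it expresses the satisfying assignments.

The example groups together all occurrences of a variable, which is possible because integer multiplication is commutative. For deeper formulas we need a noncommutative version.

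### 2.2 Programs and matrix formulas

**Definition 2.1.** A *program* of dimension $d$ on $n\ge1$ bits is a sequence of $s\ge1$ instructions $(i_j,N_j^0,N_j^1)$. Here $1\le i_j\le n$, and each $N_j^\epsilon\in\mathbb Z^{d\times d}$ has square zero. For $w\in\{0,1\}^n$, put $N_j(w)=N_j^{w_{i_j}}$. The *value* of the program is
$$T(w)=(I+N_s(w))\cdots(I+N_1(w)).$$

The following theorem is the core of the paper. The order of the resulting system is independent of $s$.

**Theorem 2.2.** *Given a program of dimension $d$ on $n$ bits and an integer $U\ge1$ in binary, one can compute in polynomial time a system of order $O(nd)$ that expresses*
$$\{(w,x,y)\in\{0,1\}^n\times\mathbb Z^d\times\mathbb Z^d:\ \|x\|\le U,\ y=T(w)x\}.$$

In applications, it is more convenient to work with formulas.

**Definition 2.3.** A *matrix formula* $F$ of dimension $d$ on $n$ bits is an ordered binary tree whose internal nodes are labeled $+$ or $\times$. Each leaf carries a triple $(i,G^0,G^1)$ with $G^0,G^1\in\mathbb Z^{d\times d}$ and evaluates to $G^{w_i}$. The value at the root is denoted by $F(w)$.

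**Theorem 2.4.** *Given a matrix formula $F$ of dimension $d$ and depth $h$ on $n$ bits, and an integer $U\ge1$, one can compute a system of order $O(nd)$ that expresses*
$$\{(w,x,y)\in\{0,1\}^n\times\mathbb Z^d\times\mathbb Z^d:\ \|x\|\le U,\ y=F(w)x\}.$$
*The running time is polynomial in $2^h$ and the input length.*

Both theorems are proved in Section 4. Theorem B follows from the case $d=1$.

### 2.3 Polytopes

Theorem 2.4 applies to computations controlled by few bits. An integer point of a polytope may have very many bits, so we cannot feed it to a formula that checks the inequalities.

A vertex, however, is specified by $n$ of the inequalities, and hence by $O(n\log m)$ bits. A formula of logarithmic depth can compute this vertex and check it against all $m$ inequalities. We then require our point to be very close to a convex combination of $n+1$ checked vertices. Section 5 uses this idea to prove the following.

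**Theorem 2.5.** *Given $A\in\mathbb Z^{m\times n}$ and $b\in\mathbb Z^m$ such that $P=\{x:Ax\le b\}$ is bounded, one can compute in polynomial time a system of order $O(n^3\log m)$ that expresses $P\cap\mathbb Z^n$.*

## 3 Preliminaries

We write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,2,\dots\}$. Congruences between vectors or matrices are entrywise.

### 3.1 Parameterized complexity

A *polynomial-parameter transformation* is a polynomial-time many-one reduction whose output parameter is polynomially bounded in the input parameter. A *polynomial Turing kernel* is a polynomial-time decision algorithm that may query a fixed oracle on strings of length polynomial in the parameter. If a problem transforms to one with a polynomial Turing kernel, then it has such a kernel itself.

The class $\mathrm{MK}[t]$ consists of the problems that have a polynomial-parameter transformation to satisfiability of $\Gamma_{t,c}$-formulas for some constant $c$, parameterized by the number of variables. A $\Gamma_{t,c}$-formula has $t$ alternating layers of unbounded conjunctions and disjunctions, starting with a conjunction, above a layer of fan-in at most $c$. The only property of $\mathrm{WK}[t]$ that we need is the following.

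**Proposition 3.1** ([12]). *For every $t\ge1$, we have $\mathrm{WK}[t]\subseteq\mathrm{MK}[t+1]$.*

The class W[SAT] contains every W[$t$]. Its defining complete problem asks, with parameter $k$, whether a Boolean formula has a satisfying assignment with exactly $k$ true variables [7].

### 3.2 Integer programs

**Proposition 3.2.** *Let $\rho\ge1$ bound the absolute values of the entries of $A$ and $b$.*

1. *([25, Section 17.1]) If $Ax\le b$ has an integer solution, then it has one with $\|x\|\le(n+1)(n+1)!\,\rho^{n+1}$.*
2. *([16]) ILP Feasibility can be solved in deterministic time $n^{O(n)}L^{O(1)}$.*

**Observation 3.3.** If $w\in\{0,1\}$ and $|x|\le U$, then $z=wx$ is equivalent to
$$|z|\le Uw,\qquad |x-z|\le U(1-w).$$
A linear congruence $f\equiv0\pmod M$ is expressed by $f=Mz$ with a new variable $z$. In both cases, bounds on the old variables give explicit bounds on $z$.

The next lemma is a standard form of aggregation (compare [10, 13, 15]). We include its short proof.

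**Lemma 3.4.** *Given a system of order $r$ expressing a set $S$, one can compute in polynomial time a knapsack equation with $O(r)$ variables that represents $S$.*

*Proof.* List the designated variables first. Translate every variable by its lower bound, and add a slack variable to every inequality. Because the original variables are bounded, we can compute an integer $R\ge1$ that bounds the sum of all variables in any solution.

After adding one more variable, the system takes the form
$$e_1(y)=\dots=e_r(y)=0,\qquad \sum_i y_i=R,\qquad y\in\mathbb N^q,$$
where $q=O(r)$ and the $e_j$ are affine functions with integer coefficients.

Compute an integer $K\ge2$ that exceeds every $|e_j(y)|$ on nonnegative vectors with coordinate sum $R$. On the integer vectors among these, all $e_j(y)$ vanish if and only if $\sum_jK^{j-1}e_j(y)=0$. Write this last expression as $c\cdot y-c_0$. Put $\Gamma=(R+1)\|c\|+|c_0|+1$, and output
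$$\sum_i(\Gamma+c_i)y_i=\Gamma R+c_0.$$
The coefficients and the right-hand side are positive, and every solution of the system satisfies this equation.

Conversely, let $y\in\mathbb N^q$ satisfy the equation and put $\sigma=\sum_iy_i$. If $\sigma\ne R$, then $\sigma\le(R+1)|\sigma-R|$. This gives
$$\Gamma|\sigma-R|=|c\cdot y-c_0|\le\|c\|\sigma+|c_0|<\Gamma|\sigma-R|,$$
a contradiction. Hence $\sigma=R$ and $c\cdot y=c_0$, so every $e_j(y)$ vanishes. ∎

## 4 Evaluating long products with few constraints

Sections 4.1–4.3 prove Theorem 2.2. We first describe the product by a linear system, then realize that linear system in a lattice, and finally write down the constraints. Section 4.4 derives Theorem 2.4.

Fix a program and a bound $U$. Let $\nu\ge1$ be an integer bounding all $\|N_j^\epsilon\|$, and put
$$U'=U(1+d\nu)^s,\qquad p=2U'+1.$$
If $\|x\|\le U$, then $\|T(w)x\|\le U'$. It is therefore enough to determine $T(w)x$ modulo $p$. The number $p$ need not be prime. When $w$ is fixed, we abbreviate $N_j(w)$ to $N_j$.

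### 4.1 A perturbed recurrence

For distinct $j,l\in[s]$, define
$$\alpha_j=p^{s-j},\qquad c_{jl}=\frac{\alpha_j}{\alpha_j-\alpha_l},\qquad \kappa=\prod_{i=1}^{s-1}(1-p^i).$$
We have
$$c_{jl}=\frac1{1-p^{j-l}}\quad(l<j),\qquad c_{jl}=\frac{-p^{l-j}}{1-p^{l-j}}\quad(l>j).$$
Thus $|c_{jl}|\le2$, every $\kappa c_{jl}$ is an integer, and
$$\kappa\equiv1,\qquad \kappa c_{jl}\equiv\begin{cases}1&\text{if }l<j,\\0&\text{if }l>j\end{cases}\pmod p. \tag{1}$$
Put $H=(2sd\nu|\kappa|)^{sd}$.

**Lemma 4.1.** *For every $w\in\{0,1\}^n$, there are an integer $D$ and matrices $\Delta_1,\dots,\Delta_s\in\mathbb Z^{d\times d}$ with the following properties.*

- *(P1) For every $j$, we have $\Delta_j=N_j\bigl(DI+\sum_{l\ne j}c_{jl}\Delta_l\bigr)$.*
- *(P2) We have $D\equiv1\pmod p$, and the matrix $S=DI+\sum_j\Delta_j$ satisfies $S\equiv T(w)\pmod p$.*
- *(P3) We have $|D|\le H$ and $\|\Delta_j\|\le H$ for every $j$.*

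*Proof.* Let $K$ be the $sd\times sd$ integer matrix whose diagonal blocks are $\kappa I$ and whose block $(j,l)$, for $l\ne j$, is $-\kappa c_{jl}N_j$. By (1), modulo $p$ this matrix is block lower triangular with identity blocks on the diagonal. Hence $D=\det K$ satisfies $D\equiv1\pmod p$.

Define
$$\begin{pmatrix}\Delta_1\\ \vdots\\ \Delta_s\end{pmatrix}=\operatorname{adj}(K)\begin{pmatrix}\kappa N_1\\ \vdots\\ \kappa N_s\end{pmatrix}.$$
Multiplying by $K$ gives
$$\kappa\Delta_j-\sum_{l\ne j}\kappa c_{jl}N_j\Delta_l=D\kappa N_j,$$
which is (P1) after division by $\kappa$.

Reducing the same identity modulo $p$ gives $\Delta_j\equiv N_j(I+\sum_{l<j}\Delta_l)$. Therefore
$$I+\sum_{l\le j}\Delta_l\equiv(I+N_j)\Bigl(I+\sum_{l<j}\Delta_l\Bigr)\pmod p,$$
and (P2) follows by induction on $j$.

By Cramer's rule, $D$ and the entries of the $\Delta_j$ are determinants of $sd\times sd$ matrices whose entries have absolute value at most $2\nu|\kappa|$. This proves (P3). ∎

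The objects $D$, $\Delta_j$ and $S$ depend on $w$ and are used only in the analysis. The algorithm needs only their common bound $H$.

### 4.2 The lattice

Define the following constants, none of which depends on $w$:
$$W=(s+1)dH,\qquad V=WU,$$
$$B=\bigl(2WV(2dH)^d+1\bigr)\prod_{l<j}(\alpha_l-\alpha_j),$$
$$m_j=1+\alpha_jB,\qquad M=m_1\cdots m_s.$$

Each $m_j$ is coprime to $B$, and hence to every difference of two distinct $\alpha$'s. The identity
$$\alpha_jm_l-\alpha_lm_j=\alpha_j-\alpha_l$$
then shows that the $m_j$ are pairwise coprime.

Let $R_j$ be the ring of rational numbers whose reduced denominator is coprime to $m_j$. For $l\ne j$, the same identity gives
$$c_{jl}-\frac1{m_l}=\frac{\alpha_lm_j}{(\alpha_j-\alpha_l)m_l}\in m_jR_j. \tag{2}$$
This is the link between the moduli and the linear system of Lemma 4.1.

For fixed $w$, consider the additive group
$$\Lambda(w)=\Bigl\{Y\in\tfrac1M\mathbb Z^d:\ \Bigl(I-\frac{N_j}{m_j}\Bigr)Y\in R_j^d\ \text{ for all }j\in[s]\Bigr\}.$$
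Although there are $s$ conditions in this definition, one vector congruence captures them all. Put
$$C(w)=\sum_{j=1}^s(M/m_j)^2\bigl(m_jI-N_j(w)\bigr).$$

**Lemma 4.2.** *For $X\in\mathbb Z^d$, we have $X/M\in\Lambda(w)$ if and only if $C(w)X\equiv0\pmod{M^2}$.*

*Proof.* The integer $M/m_j$ is a unit of $R_j$. So the $j$-th condition in the definition of $\Lambda(w)$ is equivalent to
$$(m_jI-N_j)X\equiv0\pmod{m_j^2}.$$
Modulo $m_j^2$, the vector $C(w)X$ equals the left-hand side multiplied by the unit $(M/m_j)^2$. The lemma follows because the $m_j$ are pairwise coprime. ∎

Next we construct vectors in $\Lambda(w)$. With $D$ and $\Delta_l$ from Lemma 4.1, let
$$\Psi=DI+\sum_{l=1}^s\frac{\Delta_l}{m_l}.$$
The matrix $M\Psi$ is integral. Since every $m_l$ is congruent to $1$ modulo $B$, we have
$$M\Psi\equiv S\pmod B. \tag{3}$$
Furthermore, (P3) and $m_l>B$ imply, for every real vector $z$,
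$$\|Dz\|\le W\|z\|,\qquad \|Sz\|\le W\|z\|,\qquad \|(\Psi-DI)z\|\le\frac WB\|z\|. \tag{4}$$

**Lemma 4.3.** *Every column of $\Psi$ belongs to $\Lambda(w)$.*

*Proof.* Fix $j$ and write $\Psi=\Psi'+\Delta_j/m_j$, where
$$\Psi'=DI+\sum_{l\ne j}\frac{\Delta_l}{m_l}$$
has entries in $R_j$. By (P1) and $N_j^2=0$, we have $N_j\Delta_j=0$. Using (P1) once more,
$$\Bigl(I-\frac{N_j}{m_j}\Bigr)\Psi=\Psi'+\frac{\Delta_j-N_j\Psi'}{m_j}
=\Psi'+N_j\sum_{l\ne j}\frac{c_{jl}-1/m_l}{m_j}\,\Delta_l.$$
By (2), all entries on the right belong to $R_j$. ∎

The following lemma will exclude unintended solutions.

**Lemma 4.4.** *If $Z\in\Lambda(w)$ and $\|Z\|<(2dH)^{-d}$, then $Z=0$.*

*Proof.* We first show that the determinant $\delta$ of any $d$ vectors of $\Lambda(w)$ is an integer. Its denominator divides $M^d$. For each $j$, the matrix $I-N_j/m_j$ has determinant $1$ and maps these vectors into $R_j^d$. Hence $\delta\in R_j$ for every $j$. The denominator of $\delta$ is therefore also coprime to $M$, so it equals $1$.

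Since $|D|\ge1$ and $W<B$, the last inequality in (4) shows that $\Psi$ is invertible and $\|\Psi\|\le2H$. Replace any one column of $\Psi$ by $Z$. By Lemma 4.3 and the previous paragraph, the resulting determinant is an integer. Its absolute value is at most
$$d!\,(2H)^{d-1}\|Z\|<1,$$
so it is zero. Cramer's rule now gives $\Psi^{-1}Z=0$. ∎

### 4.3 The system

The system asks for one lattice vector $X/M$. Its approximate position determines the input, and the residue of $X$ modulo $B$ determines the output.

*Proof of Theorem 2.2.* The variables are $w\in\{0,1\}^n$ and $x,y,u,v,X\in\mathbb Z^d$. We impose the following constraints.

- (C1) $\|x\|\le U$, $\ \|y\|\le U'$, $\ \|u\|\le V$, and $\|v\|\le V$.
- (C2) $u\equiv x\pmod p$ and $v\equiv y\pmod p$.
- (C3) $C(w)X\equiv0\pmod{M^2}$.
- (C4) $B\,\|X-Mu\|\le MV$.
- (C5) $X\equiv v\pmod B$.

Constraints (C1) and (C4) imply $\|X\|\le2MV$, and we add this bound explicitly.

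Since $N_j(w)=N_j^0+w_{i_j}(N_j^1-N_j^0)$, we can collect terms and write
$$C(w)=C_0+\sum_{i=1}^nw_iC_i$$
with constant integer matrices $C_i$. Thus (C3) consists of $d$ congruences that are linear in $X$ and in the $nd$ products $w_iX_a$. By Observation 3.3, the whole system has order $O(nd)$.

The constants $p,\kappa,H,B,M$ are obtained in a constant number of stages. Each stage takes sums and products of polynomially many numbers from earlier stages. All coefficients therefore have polynomial bit length and can be computed in polynomial time.

**Claim 4.5.** *If $w\in\{0,1\}^n$, $\|x\|\le U$ and $y=T(w)x$, then $(w,x,y)$ extends to a solution.*

*Proof.* Take
$$u=Dx,\qquad v=Sx,\qquad X=M\Psi x.$$
Constraint (C1) follows from (4) and the choice of $U'$. Constraint (C2) follows from (P2). Lemmas 4.2 and 4.3 give (C3). By (4),
$$\|X/M-u\|=\|(\Psi-DI)x\|\le V/B,$$
which is (C4). Finally, (3) gives (C5). ◇

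**Claim 4.6.** *Every solution satisfies $y=T(w)x$.*

*Proof.* By (C3) and Lemma 4.2, the vector $Y=X/M$ belongs to $\Lambda(w)$. By Lemma 4.3, so does $Z=DY-\Psi u$. Using (C1), (C4) and (4), we obtain
$$\|Z\|\le\|D(Y-u)\|+\|(\Psi-DI)u\|\le\frac{2WV}{B}<(2dH)^{-d}.$$
Lemma 4.4 gives $Z=0$, that is, $DX=M\Psi u$.

Reduce this identity modulo $B$. By (C5) and (3), we get $Dv\equiv Su\pmod B$. Since $\|Dv-Su\|\le2WV<B$, it follows that $Dv=Su$ over the integers.

Now reduce modulo $p$. By (C2) and (P2),
$$y\equiv v\equiv Dv=Su\equiv T(w)x\pmod p.$$
Both $y$ and $T(w)x$ have norm at most $U'<p/2$, so they are equal. ◇

The two claims prove the theorem. ∎

### 4.4 From formulas to programs

We apply the construction of Ben-Or and Cleve [4] to the ring of $d\times d$ matrices.

*Proof of Theorem 2.4.* View a $3d\times3d$ matrix as a $3\times3$ array of blocks. For distinct $a,b\in[3]$, let $e_{ab}(G)$ be the identity matrix with $G$ placed in block $(a,b)$. The matrix $e_{ab}(G)-I$ has square zero. If $\{a,b,c\}=[3]$, then direct multiplication gives
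$$e_{ab}(G+G')=e_{ab}(G)\,e_{ab}(G'),$$
$$e_{ab}(GG')=e_{ac}(G)\,e_{cb}(G')\,e_{ac}(-G)\,e_{cb}(-G').$$

By induction on $h$, for either sign and all $a\ne b$, these identities give a program with at most $4^h$ instructions and value $e_{ab}(\pm F(w))$. A leaf needs one instruction, and the sign of a product is absorbed into its first factor.

Apply Theorem 2.2 to the program for $e_{12}(F(w))$. This matrix maps $(0,x,0)$ to $(F(w)x,x,0)$. We fix the first and third input blocks to zero and designate the first output block as $y$. ∎

## 5 Aggregating inequalities

Section 5.1 replaces many sign conditions by one. Section 5.2 computes the vertices of a polytope by shallow matrix formulas. Section 5.3 combines these tools to prove Theorems 2.5 and A.

We say that a matrix formula *computes the scalar* $f(w)$ if its value is $f(w)I$. Let $E_{ab}$ denote the matrix units. We use three operations on formulas of dimension $d$.

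- A sum or ordered product of $t$ formulas adds $O(\log t)$ to the maximum depth.
- A matrix can be assembled from scalars as $\sum_{a,b}f_{ab}E_{ab}$.
- An entry can be extracted as a scalar, since $\sum_cE_{ca}FE_{bc}=F_{ab}I$.

The last two operations add $O(\log(2d))$ to the depth. A subformula is copied each time it is used. Our formulas will have depth $O(\log L)$, so they have polynomial size even after this copying.

### 5.1 Testing many signs at once

The next lemma is a version of the construction in [3, 22]. For positive integers $\ell$ and $m$, define
$$f(t)=\prod_{i=0}^{\ell}(t-2^i)^{2m},$$
$$\Phi(t_1,\dots,t_m)=\prod_{j=1}^mf(-t_j)-\sum_{j=1}^mf(t_j)\prod_{l\ne j}f(-t_l).$$
Substituting scalar formulas into $\Phi$ adds $O(\log(2m\ell))$ to their maximum depth.

**Lemma 5.1.** *If $1\le|t_j|\le2^\ell$ for every $j$, then $\Phi(t_1,\dots,t_m)>0$ if and only if all $t_j$ are positive.*

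*Proof.* The polynomial $f$ is nonnegative. For $1\le t\le2^\ell$, we have $f(-t)>0$ and
$$\frac{f(t)}{f(-t)}=\prod_{i=0}^\ell\left(\frac{t-2^i}{t+2^i}\right)^{2m}\le9^{-m}<\frac1m. \tag{5}$$
Indeed, every fraction in the product has absolute value at most $1$, and the one with $2^i\le t<2^{i+1}$ has absolute value at most $1/3$.

If all $t_j$ are positive, then (5) gives
$$\Phi=\Bigl(1-\sum_j\frac{f(t_j)}{f(-t_j)}\Bigr)\prod_jf(-t_j)>0.$$

If some $t_j$ is negative, then (5), applied to $-t_j$, gives $f(t_j)\ge f(-t_j)$. Dropping the other subtracted terms, we obtain
$$\Phi\le\bigl(f(-t_j)-f(t_j)\bigr)\prod_{l\ne j}f(-t_l)\le0.\qquad∎$$

### 5.2 Computing vertices

We compute determinants from traces, as in Csanky's algorithm [6]. A positive scaling factor will do no harm, and allowing one avoids division.

**Lemma 5.2.** *Suppose that the entries of an $n\times n$ matrix $G(w)$ are computed as scalars by formulas of dimension $n+1$ and depth at most $h$. Then one can construct a formula of dimension $n+1$ and depth $h+O(\log(2n))$ that computes $n!\det G(w)$.*

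*Proof.* Assemble $G$, padded by a zero row and column. Taking powers and summing their diagonal entries computes the scalars $\tau_i=\operatorname{tr}(G^i)$ for $i\in[n]$.

Let $\sigma_k$ be the $k$-th elementary symmetric function of the eigenvalues of $G$. Thus $\sigma_0=1$ and $\sigma_n=\det G$. Newton's identities state that
$$k\sigma_k=\sum_{i=1}^k(-1)^{i-1}\tau_i\sigma_{k-i}.$$

Index rows and columns by $0,\dots,n$. For $k\in[n]$, define $J_k$ by
$$(J_k)_{ii}=k\quad(0\le i<k),\qquad (J_k)_{k,k-i}=(-1)^{i-1}\tau_i\quad(1\le i\le k),$$
with all other entries zero. This matrix maps $(k-1)!\,(\sigma_0,\dots,\sigma_{k-1},0,\dots,0)$ to $k!\,(\sigma_0,\dots,\sigma_k,0,\dots,0)$. Hence the $(n,0)$ entry of $J_n\cdots J_1$ is $n!\det G$.

The construction has a constant number of stages, each adding $O(\log(2n))$ to the depth. ∎

Now fix $P=\{x:Ax\le b\}$. By repeating an inequality, we may assume that $m$ is a power of two. Let $\rho\ge1$ bound the absolute values of the entries of $A$ and $b$. Write $A_j$ for the $j$-th row of $A$, and put
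$$r_j=(-A_j,b_j),\qquad \mathcal K=\{z\in\mathbb R^{n+1}:r_j\cdot z\ge0\text{ for all }j\},\qquad \zeta=(n!)^2\rho^n.$$
Then $x\in P$ if and only if $(x,1)\in\mathcal K$.

A string $w$ of $n\log_2m+1$ bits encodes indices $j_1,\dots,j_n\in[m]$ and a sign $\varepsilon\in\{-1,1\}$. Let $G_a(w)$ be the matrix with rows $r_{j_1},\dots,r_{j_n}$ and with column $a$ deleted. Define $z(w)\in\mathbb Z^{n+1}$ by
$$z(w)_a=\varepsilon(-1)^a\,n!\det G_a(w).$$
We have $\|z(w)\|\le\zeta$ for every $w$.

**Observation 5.3.** For every vertex $v$ of $P$, there is a string $w$ such that $z(w)=\theta\,(v,1)$ for a positive integer $\theta$.

To see this, select $n$ inequalities that are tight at $v$ and have linearly independent rows in $A$. The corresponding vectors $r_j$ have a one-dimensional orthogonal complement, spanned by $(v,1)$. Their cofactor vector is nonzero and lies in this complement. Choose $\varepsilon$ so that the last coordinate of $z(w)$, which is the integer $\theta$, is positive.

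**Lemma 5.4.** *Given $A$, $b$ and an integer $Q\ge1$, one can compute in polynomial time a system of order $O(n^2\log m)$ that expresses*
$$\mathcal Z=\{\lambda z(w):\ \lambda\in\{0,\dots,Q\},\ z(w)\in\mathcal K\}.$$

*Proof.* All formulas in this proof have dimension $n+1$.

The indicator of $j_i=j$ is a product of $\log_2m$ bits or complemented bits. Each entry of $r_{j_i}$ is a linear combination of these indicators, so it has a formula of depth $O(\log m)$. By Lemma 5.2, every coordinate of $z(w)$ has a formula of depth $O(\log L)$.

The integers $t_j(w)=2r_j\cdot z(w)+1$ are odd. They are all positive exactly when $z(w)\in\mathcal K$. Choose the least $\ell$ with
$$2^\ell\ge2(n+1)\rho\zeta+1.$$
This $\ell$ is polynomial in $L$. By Lemma 5.1, the integer
$$\varphi(w)=\Phi(t_1(w),\dots,t_m(w))$$
is positive if and only if $z(w)\in\mathcal K$. It has a formula of depth $O(\log L)$ whose leaves have polynomial bit length.

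Apply Theorem 2.4 twice, with the same bits $w$.

- In the first application, multiply $\varphi(w)I$ by $(1,0,\dots,0)$ and require the first output coordinate to be at least $1$.
- In the second, take the matrix whose first column is $z(w)$ and whose other columns are zero. Multiply it by $(\lambda,0,\dots,0)$, where $0\le\lambda\le Q$.

The second output ranges over exactly $\mathcal Z$. Both applications have $O(n\log m)$ bits and dimension $n+1$, which gives the stated order. ∎

### 5.3 Proof of the aggregation theorem

*Proof of Theorem 2.5.* Put
$$\eta=(n+1)\zeta,\qquad Q=(n+1)\rho\eta+1.$$
Use $n+1$ independent copies of the system of Lemma 5.4 to select vectors $y_0,\dots,y_n\in\mathcal Z$. Add variables $x\in\mathbb Z^n$ and the constraints
$$\|x\|\le\zeta,\qquad \Bigl\|Q\,(x,1)-\sum_{i=0}^ny_i\Bigr\|\le\eta. \tag{6}$$
The resulting system has order $O(n^3\log m)$.

**Claim 5.5.** *In every solution, $x$ belongs to $P$.*

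*Proof.* Every $y_i$ belongs to $\mathcal K$. For each $j$, constraint (6) therefore gives
$$Q\,r_j\cdot(x,1)\ge\sum_ir_j\cdot y_i-(n+1)\rho\eta>-Q.$$
So the integer $r_j\cdot(x,1)$ is greater than $-1$, and hence nonnegative. ◇

**Claim 5.6.** *Every $x\in P\cap\mathbb Z^n$ extends to a solution.*

*Proof.* Since $P$ is bounded, Carathéodory's theorem gives a convex combination $x=\sum_{i=0}^n\mu_iv_i$ of vertices, not necessarily distinct. By Observation 5.3, there are strings $w^{(i)}$ with
$$z_i:=z(w^{(i)})=\theta_i(v_i,1)\in\mathcal K,\qquad\theta_i\ge1.$$
In particular, $\|v_i\|\le\zeta$ for every $i$, so $\|x\|\le\zeta$.

Let $\lambda_i=\lfloor Q\mu_i/\theta_i\rfloor$ and $y_i=\lambda_iz_i$. Then $0\le\lambda_i\le Q$, so $y_i\in\mathcal Z$. Moreover,
$$Q\,(x,1)-\sum_iy_i=\sum_i\Bigl(\frac{Q\mu_i}{\theta_i}-\lambda_i\Bigr)z_i.$$
Each coefficient on the right lies in $[0,1)$. The norm is therefore at most $(n+1)\zeta=\eta$. ◇

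Hence the system expresses $P\cap\mathbb Z^n$. ∎

*Proof of Theorem A.* Part 2 follows from Theorem 2.5 and Lemma 3.4.

For part 1, first suppose that $m\ge n^n$. Then the algorithm of Proposition 3.2 runs in polynomial time. We output $y=1$ or $2y=1$ according to its answer.

Otherwise, add the $2n$ bounds from Proposition 3.2. They preserve integer feasibility and make the polyhedron bounded. Since $\log(m+2n)=O(n\log n)$, part 2 gives an equation with $O(n^4\log n)$ variables.

For part 3, let $w\in\{0,1\}^n$ and put $t_j(w)=2(b_j-A_j\cdot w)+1$. Choose the least $\ell$ with $2^\ell\ge2(n+1)\rho+1$. By Lemma 5.1,
$$Aw\le b\quad\Longleftrightarrow\quad\Phi(t_1(w),\dots,t_m(w))\ge1.$$
The expression on the right has a formula of dimension $1$ and depth $O(\log L)$. Apply Theorem 2.4, fix the input $x$ to $1$, and require $y\ge1$. This gives a system of order $O(n)$, and Lemma 3.4 completes the proof. ∎

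## 6 Lower bounds for a single equation

We first encode Boolean formulas and then derive the complexity consequences.

### 6.1 Boolean formulas

*Proof of Theorem B.* By Spira's theorem [26], a Boolean formula of size $\sigma$ can be converted in polynomial time into an equivalent formula with fan-in at most two and depth $O(\log\sigma)$.

Eliminate disjunctions by De Morgan's law. Then replace conjunction by multiplication, and replace the negation of $F$ by $1+(-1)\cdot F$. This increases the depth by only a constant factor. We obtain a matrix formula of dimension $1$ whose value is $1$ on satisfying assignments and $0$ on all others.

Apply Theorem 2.4 with $U=1$ and add the constraints $x=y=1$. The resulting system has order $O(n)$ and expresses the satisfying assignments. Lemma 3.4 turns it into the required equation. ∎

### 6.2 Proof of the hardness theorem

*Proof of Theorem C.* A knapsack equation is an integer program with the same number of variables. Part 1 of Theorem A gives a polynomial-parameter transformation in the other direction. It remains to prove the two lower bounds for Unbounded Subset Sum.

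Theorem B is a polynomial-parameter transformation from satisfiability of arbitrary formulas, parameterized by the number of variables. It applies in particular to $\Gamma_{t,c}$-formulas, so the problem is $\mathrm{MK}[t]$-hard for every $t$. Proposition 3.1 gives $\mathrm{WK}[t]$-hardness.

Now suppose that Unbounded Subset Sum can be solved in time $2^{q/g(q)}L^{O(1)}$, with $g$ as in the statement. Let $\psi$ be a formula with $N\ge2$ variables, and let $1\le k\le N$. We decide whether $\psi$ has a satisfying assignment with exactly $k$ true variables.

We use the standard binary encoding of the chosen variables [1]. Introduce $k$ blocks of $\lceil\log_2N\rceil$ bits. Replace the $i$-th variable of $\psi$ by a formula stating that some block encodes $i$. Add the condition that the blocks encode distinct elements of $[N]$. The new formula has polynomial size, and it is satisfiable exactly when the required assignment exists.

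Theorem B produces an equivalent knapsack equation with at most
$$q=ck\lceil\log_2N\rceil$$
variables, where $c$ is an absolute integer constant. By repeating a coefficient, we may assume that there are exactly $q$ variables.

If $g(q)\ge ck$, then $2^{q/g(q)}\le2N$, and the assumed algorithm runs in polynomial time. Otherwise, $q$ is smaller than the least integer at which $g$ reaches $ck$, which is a computable function of $k$. In both cases, the running time is a computable function of $k$ times a fixed polynomial in the size of $\psi$. Hence $\mathrm{FPT}=\mathrm{W[SAT]}$. ∎
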